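# $p$-harmonic functions in $\mathbb R^N_+$ with a supercritical Neumann source and measure data of arbitrary size

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all bounded Radon measures $\mu$ for which the problem

$$
\begin{cases}-\Delta_pu=0&\text{in }\mathbb R^N_+\\ |\nabla u|^{p-2}u_\nu=|u|^{q-1}u+\mu&\text{on }\partial\mathbb R^N_+\end{cases}
$$

has a renormalized solution, when $1<p<N$ and $q\ge \frac{(N-1)(p-1)}{N-p}$. They are the measures that vanish on sets of zero $(p-1,\frac q{q-p+1})$ Bessel capacity. No condition on the sign or the size of $\mu$ is needed, and the problems with source and with absorption have exactly the same admissible data. For each admissible datum, every measurable function on the boundary is an almost everywhere limit of traces of solutions, and these traces can be chosen nowhere locally bounded. The results extend to all supercritical doubling nonlinearities, and to the Dirichlet problem for $-\Delta_pu=|u|^{q-1}u+\mu$ in any bounded domain.

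## 1. Introduction

We study the problem with source

$$
\begin{cases}-\Delta_pu=0&\text{in }\mathbb R^N_+\\ |\nabla u|^{p-2}u_\nu=g(u)+\mu&\text{on }\partial\mathbb R^N_+,\end{cases}\tag{1.1}
$$

where $1<p<N$, $\mu$ is a bounded signed Radon measure, and $g$ is odd and increasing. The model is $g(u)=|u|^{q-1}u$. Along with (1.1) we treat its counterpart in a bounded domain,

$$
\begin{cases}-\Delta_pu=g(u)+\mu&\text{in }\Omega\\ u=0&\text{on }\partial\Omega.\end{cases}\tag{1.2}
$$

Replacing $g$ by $-g$ gives the problems with absorption. The critical exponent $q_c$ and the relevant Bessel capacity are

$$
q_c=\frac{(N-1)(p-1)}{N-p},\quad \operatorname{cap}=\operatorname{cap}_{p-1,\frac q{q-p+1},N-1}\quad\text{for (1.1)},
$$

$$
q_c=\frac{N(p-1)}{N-p},\quad \operatorname{cap}=\operatorname{cap}_{p,\frac q{q-p+1},N}\quad\text{for (1.2)}.
$$

For the Dirichlet problem with absorption and $p=2$, Baras and Pierre [5] proved that a solution exists if and only if $\mu$ vanishes on sets of zero capacity. For general $p$, the sufficiency of this condition is due to Bidaut-Véron, Nguyen and Véron [8]. Aguirre [3], who introduced renormalized solutions of (1.1), proved it in the half-space. Necessary conditions in terms of other capacities are given in [7].

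The known criteria for the problem with source are much more restrictive. When $\mu\ge0$, the existence of a nonnegative solution is governed by the inequality

$$
\mu(F)\le C\operatorname{cap}(F)\quad\text{for all compact sets }F.\tag{1.3}
$$

It is sufficient when $C$ is small, and it is necessary with some larger $C$ (for compactly supported data in the case of (1.2)). See [2, 6] for $p=2$, Phuc and Verbitsky [21] for (1.2), and [3, Corollary 7.2.3] for (1.1). Condition (1.3) excludes the large multiples of every nonzero $\mu\ge0$. For $q=q_c$, problem (1.1) has no nontrivial nonnegative solution with $\mu\geq 0$ [3, Theorem 7.3.2]. Signed data have been treated, for related equations, under capacitary smallness conditions [9]. Large regular data can be reached by critical point theory when $p=2$ and $q<q_c$ [4].

In this work we show that these restrictions disappear when solutions may change sign. Our main result, Theorem 5.6, says that for every $q\ge q_c$

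$$
\text{(1.1), or (1.2), has a renormalized solution}\iff |\mu|(F)=0\ \text{ whenever }\operatorname{cap}(F)=0.
$$

In particular, every integrable datum is admissible, however large. The solution can be chosen with $\int|u|^q\le C\|\mu\|$, as in the absorption case. Theorem 5.7 shows that the solutions with a fixed datum are dense among all measurable functions (on the boundary, in the case of (1.1)).

Both theorems hold for every doubling $g$ such that

$$
\int_1^\infty g(t)\,t^{-q_c-1}\,dt=\infty,
$$

with the capacity replaced by a condition on the Wolff potential. This is exactly the negation of the subcriticality condition in [3, Assumption 6.1.1].

Our approach is to regard a solution of the source problem as a solution of the absorption problem with datum $\mu+f$, where $f=2g(u)$. Starting from any $f$, we gather the error $f-2g(u)$ into many narrow spikes. This hardly changes $u$ in measure. Since $g$ is supercritical, the spikes can be shaped so that the nonlinear term they create cancels a fixed fraction of the error. The absorption operator is a contraction in $L^1$, which allows us to carry along an arbitrary admissible measure.

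Removing an error by fine perturbations is the principle of convex integration, which goes back to Nash [19]; concentrated perturbations are used for instance in [17]. For $p=2$ and certain ranges of $q$, positive solutions of the homogeneous Lane–Emden equation with large singular sets were constructed by Pacard [20] and by Mazzeo and Pacard [16]. Our construction needs no linearization and no model singular solution. The uniqueness of renormalized solutions, which is the subject of the recent preprints [23, 24], is not used.

We make no claim about bounded or finite energy solutions. Exponential nonlinearities and the case $p=N$ are not covered.

The paper is organized as follows. Section 2 contains the potential estimates and the definition of admissible measures. Section 3 recalls the facts about renormalized solutions that we use. In Section 4 we construct a solution operator for the problem with absorption. In Section 5 we prove the necessary and the sufficient conditions for the problem with source, describe its set of solutions, and show that this description fails in the subcritical case.

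## 2. Preliminary definitions and results

We treat both problems at once. Let $\Gamma$ be either $\partial\mathbb R^N_+$ or $\mathbb R^N$, let $d$ be its dimension, and let $\mathcal H$ be Lebesgue measure on $\Gamma$. Let $\Omega$ be a bounded domain. When $\Gamma=\partial\mathbb R^N_+$ we also allow $\Omega=\mathbb R^N$, and this is the case that corresponds to (1.1). Put

$$
\kappa=d-N+p>0,\qquad \gamma=\frac{N-p}{p-1},\qquad q_c=\frac d\gamma .
$$

We write $\mathfrak M$ for the space of bounded signed measures on $\Gamma\cap\Omega$, with the total variation norm $\|\cdot\|$. We write $L^1=L^1(\Gamma\cap\Omega,\mathcal H)$ and identify $f\in L^1$ with $f\mathcal H\in\mathfrak M$. Balls are open balls of $\mathbb R^N$. We set $T_k(t)=\max(-k,\min(k,t))$ and $\mathbf a(\xi)=|\xi|^{p-2}\xi$.

**Assumption 2.1.**

1. $g:\mathbb R\to\mathbb R$ is continuous, odd and strictly increasing, and $g(2t)\le Dg(t)$ for $t\ge1$.
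2. $\int_1^\infty g(t)t^{-q_c-1}dt=\infty$.

Part (1) is in force throughout. Part (2) is used only in Sections 5.2 and 5.3.

### 2.1 Wolff potentials

For a measure $\nu\ge0$ define

$$
\Theta_\nu(x,t)=\Big(\frac{\nu(B_t(x))}{t^{N-p}}\Big)^{\frac1{p-1}},\quad W[\nu](x)=\int_0^\infty\Theta_\nu(x,t)\frac{dt}t,\quad M[\nu](x)=\sup_{t>0}\Theta_\nu(x,t).
$$

Then $M[\nu]\le CW[\nu]$ and $W[\nu+\nu']\le C(W[\nu]+W[\nu'])$. Let $\rho_j$ be the uniform probability measure on $\Gamma\cap B_{1/j}$.

**Lemma 2.2.** *Let $\nu\ge0$ be a bounded measure on $\Gamma$. The following hold, with $C=C(N,p)$.*

1. *If $\nu(B_t(x))\le Kt^d$ for all $t>0$, then $W[\nu](x)\le C\|\nu\|^{\frac{\kappa}{d(p-1)}}K^{1/q_c}$.*
2. *$\mathcal H\{W[\nu]>t\}\le C\|\nu\|^{\frac d{N-p}}t^{-q_c}$.*
3. *$W[\nu*\rho_j]\le CW[\nu]$ in $\mathbb R^N$.*
4. *If $\nu$ has compact support and $g(M[\nu])\in L^1_{loc}(\Gamma)$, then $g(W[\nu])\in L^1_{loc}(\Gamma)$.*

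*Proof.* For (1), split the integral at $t=(\|\nu\|/K)^{1/d}$. Part (2) follows from (1) and the weak type estimate for the Hardy–Littlewood maximal function on $\Gamma$. Part (3) follows from

$$
(\nu*\rho_j)(B_t(x))\le\min\{1,(jt)^d\}\,\nu(B_{t+1/j}(x)).
$$

For (4) we use the good-$\lambda$ method of [18]. Write $W=W[\nu]$ and $M=M[\nu]$. The set $\{W>t\}\cap\Gamma$ is bounded and open in $\Gamma$. Let $P$ be one of its Whitney cubes, of diameter $\ell$. There is a point $z$ with $W(z)\le t$ within distance $5\ell$ of every $y\in P$. Hence the radii larger than $5\ell$ contribute at most $2^\gamma t$ to $W(y)$.

If $M(y_0)\le\varepsilon t$ for some $y_0\in P$, the smaller radii involve only the mass $\nu(B_{6\ell}(y_0))\le(\varepsilon t)^{p-1}(6\ell)^{N-p}$. Put $b=1+2^\gamma$. Applying (2) and summing over the cubes gives

$$
\mathcal H\{W>bt\}\le C\varepsilon^{q_c}\mathcal H\{W>t\}+\mathcal H\{M>\varepsilon t\}.
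$$

Integrate against $dg(t)$ over $(1,T)$. By the doubling condition, the finite quantity $I_T=\int_{\{W>1\}}g(\min(W,T))\,d\mathcal H$ satisfies

$$
I_T\le C\mathcal H\{W>1\}+C\varepsilon^{q_c}I_T+C\int_{\{M>\varepsilon\}}g(M/\varepsilon)\,d\mathcal H,
$$

where $C$ is independent of $\varepsilon$ and $T$. Fix $\varepsilon$ small and let $T\to\infty$. ∎

### 2.2 Admissible measures

**Definition 2.3.** Let $\mathfrak M_g^0$ be the set of $\mu\in\mathfrak M$ with compact support in $\Omega$ such that $g(W[|\mu|])\in L^1_{loc}(\Gamma)$. We denote by $\mathfrak M_g$ its norm closure in $\mathfrak M$.

By the doubling condition, $\mathfrak M_g$ is a closed linear subspace. It is stable under restriction to Borel sets. It contains $L^1$, by Lemma 2.2(1).

**Proposition 2.4.** *If $g(t)=|t|^{q-1}t$ with $q>p-1$, then $\mu\in\mathfrak M_g$ if and only if $|\mu|$ vanishes on the sets of zero $\operatorname{cap}_{\kappa,\frac q{q-p+1},d}$ capacity.*

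*Proof.* Let $\nu\geq 0$ have compact support. By Lemma 2.2(4), $W[\nu]\in L^q_{loc}(\Gamma)$ if and only if $M[\nu]\in L^q_{loc}(\Gamma)$. The function $M[\nu]^{p-1}$ is the fractional maximal function of order $\kappa$ on $\Gamma$. By [1, Theorem 3.6.2], the condition is therefore equivalent to $\mathcal G_\kappa*\nu\in L^{q/(p-1)}(\Gamma)$, where $\mathcal G_\kappa$ is the Bessel kernel.

Such measures vanish on sets of zero capacity. Conversely, a bounded nonnegative measure that vanishes on these sets is the limit of an increasing sequence of such measures [12]; see also [5, 8]. ∎

## 3. Renormalized solutions

Let $\omega=\omega_0+\omega_s^+-\omega_s^-$ be the decomposition of a bounded measure with respect to $p$-capacity. Since $d>N-p$, the measure $\mathcal H$ vanishes on sets of zero $p$-capacity. We use quasicontinuous representatives, and we define $\nabla u$ through the truncations $T_k(u)$.

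For bounded $\Omega$, a *renormalized solution* of $-\Delta_pu=\omega$ with zero boundary values [10] is an a.e. finite function $u$ with $T_k(u)\in W_0^{1,p}(\Omega)$ for all $k$ and $|\nabla u|^{p-1}\in L^r(\Omega)$ for $r<\frac N{N-1}$, such that

$$
\int\mathbf a(\nabla u)\cdot\nabla(h(u)\phi)\,dx=\int h(u)\phi\,d\omega_0+h(+\infty)\int\phi\,d\omega_s^+-h(-\infty)\int\phi\,d\omega_s^- .\tag{3.1}
$$

Here $h$ is any Lipschitz function with compactly supported derivative, and $\phi\in W^{1,r}(\Omega)\cap L^\infty(\Omega)$, $r>N$, is such that $h(u)\phi\in W_0^{1,p}(\Omega)$. We extend $u$ by zero outside $\Omega$.

For $\Omega=\mathbb R^N$ we use *local renormalized solutions* [7], [3, Definition 3.2.1]. The spaces above are replaced by their local versions, $\phi$ has compact support, and one also requires $|u|^{p-1}\in L^r_{loc}$ for $r<\frac N{N-p}$.

In either case, a *solution* of

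$$
-\Delta_pu\pm g(u)\mathcal H=\mu\tag{$P_\pm$}
$$

is a function with $g(u)\in L^1$ that solves the equation with datum $\mu\mp g(u)\mathcal H$ in the above sense. For $\Gamma=\mathbb R^N$, problem $(P_-)$ is (1.2).

By [3, Remark 3.3.4 and Theorem 5.2.1], the renormalized solutions of (1.1) are the restrictions of the solutions of $-\Delta_pu-2g(u)\mathcal H=2\mu$ in $\mathbb R^N$ that are even in $x_N$. The same is true with absorption. The factor $2$ affects none of our hypotheses, so it suffices to study $(P_\pm)$.

We write $u_j\Rightarrow u$ if $u_j\to u$ locally in measure, both for $dx$ and for $\mathcal H$, and $\mathbf a(\nabla u_j)\to\mathbf a(\nabla u)$ in $L^1_{loc}(\mathbb R^N)$. This convergence is metrizable. We use the following known results.

**(R1) Compactness** ([10, Section 5], [3, Lemma 4.1.1]). Let $u_j$ be renormalized solutions with data bounded in norm, either in a fixed bounded domain or in balls $B_{m_j}$ with $m_j\to\infty$. Along a subsequence, $u_j\to u$ and $\nabla u_j\to\nabla u$ a.e., $\mathbf a(\nabla u_j)\to\mathbf a(\nabla u)$ in $L^1_{loc}$, and $T_k(u_j)\rightharpoonup T_k(u)$ in $W^{1,p}_{loc}$.

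It follows that $u_j\Rightarrow u$. Indeed, the trace operator is locally compact. Moreover, $\int|\nabla T_k(u_j)|^p\le Ck$ and the Sobolev trace inequality give $\mathcal H\{|u_j|\ge k\}\le Ck^{-q_c}$.

**(R2) Stability in bounded domains** ([10, Theorem 3.4]). Suppose that the data in (R1) are $F_j-\operatorname{div}G_j+\alpha_j-\beta_j$. Assume that $F_j\to F$ in $L^1(\Omega)$, that $G_j\to G$ in $L^{p'}(\Omega)$ with $\operatorname{div}G_j$ bounded as measures, and that $\alpha_j,\beta_j\ge0$ converge narrowly to $\omega_s^+,\omega_s^-$. Then $u$ is a renormalized solution with datum $F-\operatorname{div}G+\omega_s^+-\omega_s^-$.

**(R3) Stability in expanding balls** ([3, Lemma 4.2.1]). Let $\Gamma=\partial\mathbb R^N_+$. Suppose that the data in (R1) are the restrictions of $\lambda-f_j\mathcal H$ to $B_{m_j}$, where $f_j$ is bounded in $L^1(\Gamma)$ and $f_j\to f$ in $L^1_{loc}(\Gamma)$. Then $u$ is a local renormalized solution in $\mathbb R^N$ with datum $\lambda-f\mathcal H$.

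**(R4) Wolff estimates** ([15], [21, Theorem 2.1]). If $\Omega$ is bounded and $v\in W_0^{1,p}(\Omega)$ solves $-\Delta_pv=\nu\ge0$, then $0\le v\le CW[\nu]$ quasi-everywhere. If $v\ge0$ is $p$-superharmonic in $B_{3r}(x)$ and $\nu=-\Delta_pv$, then $v(x)\ge c\int_0^r\Theta_\nu(x,t)\,dt/t$. The constants depend only on $N$ and $p$.

## 4. Nonlinear problems with absorption

Existence for $(P_+)$ with data in $\mathfrak M_g$ is essentially contained in [3, 8]. We need to select solutions for all data at once, so that any two of them satisfy a localized comparison inequality. Put

$$
\begin{aligned}
J_k(\eta;u,v)={}&\int_{\{|u-v|<k\}}\eta\,(\mathbf a(\nabla u)-\mathbf a(\nabla v))\cdot(\nabla u-\nabla v)\,dx\\
&+\int\eta\,(g(u)-g(v))\,T_k(u-v)\,d\mathcal H\\
&+\int T_k(u-v)\,(\mathbf a(\nabla u)-\mathbf a(\nabla v))\cdot\nabla\eta\,dx,
\end{aligned}
$$

where $\eta\ge0$ is smooth and $\nabla\eta$ has compact support. The first two integrands are nonnegative. By Fatou's lemma, $J_k(\eta;\cdot,\cdot)$ is lower semicontinuous for the convergence $\Rightarrow$.

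**Proposition 4.1.** *There is an odd map $\lambda\mapsto A[\lambda]$ on $\mathfrak M_g$ such that $u=A[\lambda]$ solves $(P_+)$ with datum $\lambda$, and is even in $x_N$ if $\Omega=\mathbb R^N$. It has the following properties.*

1. *Bounded sets of data are mapped to relatively compact sets for $\Rightarrow$. All limit points have truncations in $W^{1,p}_{loc}$.*
2. *$-C_0W[\lambda^-]\le u\le C_0W[\lambda^+]$ a.e. and $\mathcal H$-a.e., where $C_0=C_0(N,p)$.*
3. *If $v=A[\lambda']$, $\zeta\in C_c^\infty(\Omega)$ and $0\le\zeta\le1$, then*
$$J_k(1-\zeta;u,v)\le k\int(1-\zeta)\,d|\lambda-\lambda'|.$$
4. *If $\lambda=\mu+f$ with $f\in L^1$, and $\varphi\in C_c^\infty(\Omega)$, then*
$$\int(g(u)-f)\,T_1(u-\varphi)\,d\mathcal H\le\|\mu\|+\int|\nabla\varphi|^pdx.$$

Dividing (3) by $k$ and letting $k\to0$ gives

$$
\int(1-\zeta)|g(u)-g(v)|\,d\mathcal H\le\int(1-\zeta)\,d|\lambda-\lambda'|+\int|\mathbf a(\nabla u)-\mathbf a(\nabla v)||\nabla\zeta|\,dx.\tag{4.1}
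$$

In particular,

$$
\|g(A[\lambda])-g(A[\lambda'])\|\le\|\lambda-\lambda'\|.\tag{4.2}
$$

*Proof.* Suppose first that $\Omega$ is bounded and that $\lambda$ has a bounded density. Solve the problem in $W_0^{1,p}(\Omega)$ by minimization, with $g$ truncated. Comparison with the solutions of $-\Delta_pv=\lambda^\pm$, together with (R4), gives (2). A high truncation is therefore inactive. We obtain a bounded weak solution, which is unique by monotonicity. Testing with $(1-\zeta)T_k(u-v)$ and with $T_1(u-\varphi)$ gives (3) and (4) for these solutions.

Now let $\Omega$ be bounded and $\lambda\in\mathfrak M_g$. Let $u_j$ be the weak solution whose datum is the restriction of $\lambda*\rho_j$ to $\Omega$. We have $\|g(u_j)\|\le\|\lambda\|$, so the sequence is relatively compact by (R1). Fix a free ultrafilter on $\mathbb N$, and define $A[\lambda]$ as the limit of $u_j$ along it. For any two data, the limits are attained along a common subsequence.

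Property (2) follows from Lemma 2.2(3), and (3) follows by lower semicontinuity. For (4) we use Fatou's lemma, the convergence $f*\rho_j\to f$ in $L^1$, and the bound

$$
g(u_j)T_1(u_j-\varphi)\ge-g(\|\varphi\|_\infty)\chi_{\operatorname{supp}\varphi}.\tag{4.3}
$$

Property (1) follows from (R1) by a diagonal argument.

We check that $u=A[\lambda]$ is a solution. If $\lambda\in\mathfrak M_g^0$, then $|g(u_j)|\le g(C_0W[|\lambda|])$, so $g(u_j)$ is equi-integrable. The contraction inequality (4.2) for weak solutions extends this to all $\lambda\in\mathfrak M_g$. Hence $g(u_j)\to g(u)$ in $L^1$ along a subsequence.

Write the diffuse part of $\lambda$ as $F-\operatorname{div}G$ in a ball containing $\overline\Omega$. We take $F*\rho_j$, $G*\rho_j$ and $\lambda_s^\pm*\rho_j$ as the approximating data in (R2). We add $(g(u_j)-g(u))^\mp\mathcal H$ to the last two measures, and keep the diffuse measure $-g(u)\mathcal H$ fixed. Then (R2) shows that $u$ solves $(P_+)$.

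Finally let $\Omega=\mathbb R^N$. Let $u_m$ be the solution just constructed in $B_m$, with the restriction of $\lambda$ as datum. It is even in $x_N$, because the weak solutions are even by uniqueness. Define $A[\lambda]$ as the limit of $u_m$ along the ultrafilter. Properties (1)–(4) and the local equi-integrability of $g(u_m)$ follow as before. By (R3), the limit is a solution. Every step of the construction is odd in $\lambda$. ∎

## 5. Nonlinear problems with source

### 5.1 Necessary conditions for existence

For nonnegative solutions, necessary conditions come from the lower Wolff estimate, which is not available for signed data. In the half-space there is a second difficulty: only the trace of $u$ is known to satisfy $g(u)\in L^1$. The next lemma deals with both.

Put $\chi=\frac N{N-p}$. Fix $\tau>0$ so small that

$$
s:=(1+\tau)(p-1)<\min\{p,\ \chi(p-1-\tau)\}.
$$

**Lemma 5.1.** *There are $\theta,\delta\in(0,\frac12)$ and $C$, depending only on $N$ and $p$, with the following property. Let $u$ be a local renormalized solution of $-\Delta_pu=\omega$ in $B_1$ such that*

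$$
\frac1{|B_1|}\int_{B_1}|u|^s\le1,\qquad\omega^-(B_1)\le\delta^{p-1},\qquad\mathcal H(B_1\cap\{|u|>\delta\})\le\delta.
$$

*Then $\omega^+(B_{1/2})\le C$ and $\frac1{|B_\theta|}\int_{B_\theta}|u|^s\le2^{-s}$.*

*Proof.* Let $\mathcal F$ be the class of bounded, Lipschitz, nonincreasing functions $h\ge0$ with two further properties. First, $h$ is $C^1$ with $h'<0$ on $\{h>0\}$. Second, the function $\Psi_h$, equal to $h^p|h'|^{1-p}$ on $\{h>0\}$ and to zero elsewhere, is continuous and $O(1+|t|^s)$.

Let $h\in\mathcal F$ and $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le1$. Use (3.1) with $h\circ T_k$ and $\phi^p$, let $k\to\infty$, and apply Young's inequality. This gives

$$
\int|\nabla u|^p|h'(u)|\phi^p\le C_p\int\Psi_h(u)|\nabla\phi|^p+2\|h\|_\infty\,\omega^-(B_1).\tag{5.1}
$$

The choice $h(t)=\int_t^\infty(1+|y|)^{-1-\tau}dy$ yields

$$
\int_{B_{7/8}}|\nabla u|^p(1+|u|)^{-1-\tau}\le C.\tag{5.2}
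$$

By Hölder's inequality, $\int_{B_{7/8}}|\nabla u|^{p-1}\le C$. Testing the equation with a cutoff function proves the first assertion.

For the second, take any sequence $u_n$ satisfying the hypotheses with $\delta_n\to0$. By (5.2) and the Sobolev inequality, $u_n$ is bounded in $L^{\chi(p-1-\tau)}(B_{7/8})$. Along a subsequence, $u_n\to U$ a.e. and in $L^s(B_{7/8})$, and the truncations converge weakly in $W^{1,p}(B_{7/8})$. Consequently $U=0$ $\mathcal H$-a.e., and

$$
\int|\nabla U|^p|h'(U)|\phi^p\le C_p\int\Psi_h(U)|\nabla\phi|^p\tag{5.3}
$$

for all $h\in\mathcal F$ and $0\le\phi\in C_c^\infty(B_{7/8})$. We claim that

$$
\Big(\frac1{|B_r|}\int_{B_r}|U|^s\Big)^{1/s}\le Cr^\alpha\qquad(0<r\le\tfrac18),\tag{5.4}
$$

with $C,\alpha>0$ depending only on $N$ and $p$. Given this, fix $\theta\le\frac18$ with $C\theta^\alpha\le\frac14$. The existence of $\delta$ then follows by contradiction.

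The claim is trivial if $\Gamma=\mathbb R^N$, so let $\Gamma$ be the hyperplane. We prove it in three steps.

*Step 1: $U$ is bounded below.* Let $v=(l-U)^+$ with $l\in\mathbb R$. For $s\le m\le p$ and $L\ge1$, use (5.3) with

$$
h(t)=\int_0^{(l-t)^+}(1+y)^{m-p}\min\{1,L/y\}^{m-p+1+\tau}dy.
$$

Where $v>L$ we have $\Psi_h(U)\le CL^{m-s}v^s$. Thus $\Psi_h(U)\le C(1+v)^m$ uniformly in $L$, and $\Psi_h(U)\le Cv^p$ if $m=p$. Letting $L\to\infty$, we see that a local $L^m$ bound for $v$ gives a local $W^{1,p}$ bound for $(1+v)^{m/p}$, and hence a local $L^{\chi m}$ bound for $v$.

Starting from $m=s$, we reach $m=p$ in finitely many steps and obtain

$$
\int|\nabla(l-U)^+|^p\phi^p\le C\int\big((l-U)^+\big)^p|\nabla\phi|^p\qquad(l\in\mathbb R).\tag{5.5}
$$

By De Giorgi's estimate [13, Chapter 7], $U^-\le C$ in $B_{1/2}$. Moreover, for $k\ge0$ and $r\le\frac12$,

$$
\sup_{B_{r/2}}(U^--k)^+\le C\Big(\frac1{|B_r|}\int_{B_r}\big((U^--k)^+\big)^p\Big)^{1/p}.\tag{5.6}
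$$

*Step 2: decay of $U^-$.* Let $r\le\frac14$ and suppose $S=\sup_{B_{2r}}U^->0$. Put $k_j=(1-2^{-j})S$ and $E_j=B_r\cap\{U^->k_j\}$. The function $\min\{(U^--k_j)^+,k_{j+1}-k_j\}$ has zero trace on $\Gamma$. The $L^1$ Poincaré inequality for such functions and (5.5) give

$$
|E_{j+1}|\le Cr^{N/p}|E_j\setminus E_{j+1}|^{1/p'}.
$$

Summing the $p'$-th powers, we get $|E_J|\le CJ^{-1/p'}|B_r|$. For a large fixed $J$, (5.6) with $k=k_J$ gives $\sup_{B_{r/2}}U^-\le(1-2^{-J-1})S$. By iteration, $U\ge-C_*r^\alpha$ in $B_r$ for $r\le\frac12$.

*Step 3: decay of $U$.* In $B_r$ put $z=U+2C_*r^\alpha\ge C_*r^\alpha$. For every $\beta>0$, the function $(t+2C_*r^\alpha)^{-\beta}$, $t\ge-C_*r^\alpha$, extends to an element of $\mathcal F$. Hence

$$
\int|\nabla z|^pz^{-1-\beta}\phi^p\le C\beta^{-p}\int z^{p-1-\beta}|\nabla\phi|^p\qquad(0\le\phi\in C_c^\infty(B_r)).
$$

These inequalities are all that is used in the proof of the weak Harnack inequality by Moser iteration [22], [14, Chapter 3]. Since $s<\chi(p-1)$, we obtain

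$$
\Big(\frac1{|B_{r/4}|}\int_{B_{r/4}}z^s\Big)^{1/s}\le C\operatorname*{ess\,inf}_{B_{r/4}}z\le2CC_*r^\alpha.
$$

The last inequality holds because $U$ has zero trace. This proves (5.4). ∎

**Theorem 5.2.** *Let $u$ be a renormalized solution (local, if $\Omega=\mathbb R^N$) of $-\Delta_pu=\omega$, with $\omega\in\mathfrak M$. If $g(u)\in L^1_{loc}(\Gamma\cap\Omega)$, then $\omega\in\mathfrak M_g$.*

*Proof.* By symmetry it suffices to treat $\omega^+$. For $x\in\Gamma$ and $B_r(x)\Subset\Omega$, put

$$
\mathcal N(x,r)=\Big(\frac1{|B_r|}\int_{B_r(x)}|u|^s\Big)^{1/s},\qquad Q(x,r)=\inf\big\{t>0:\mathcal H(B_r(x)\cap\{|u|>t\})\le\delta r^d\big\}.
$$

After scaling, Lemma 5.1 says that

$$
\mathcal N(x,\theta r)\le\tfrac12\Lambda,\qquad\Theta_{\omega^+}(x,\theta r)\le C_1\Lambda\tag{5.7}
$$

whenever $\Lambda\ge\mathcal N(x,r)+\delta^{-1}\big(\Theta_{\omega^-}(x,r)+Q(x,r)\big)$.

Let $\varepsilon=\delta/(4C_1)$. By the Besicovitch differentiation theorem, $\omega^-(B_r(x))/\omega^+(B_r(x))\to0$ for $\omega^+$-a.e. $x$. Hence $\omega^+$ is a norm limit of its restrictions $\nu$ to compact sets $F\subset\Gamma\cap\Omega$ on which

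$$
\Theta_{\omega^-}(x,r)\le\varepsilon\,\Theta_{\omega^+}(x,r)\qquad(x\in F,\ r\le r_0),
$$

for some $r_0=r_0(F)>0$. We may assume that the closed $r_0$-neighbourhood $F'$ of $F$ lies in $\Omega$. It is enough to show that each such $\nu$ belongs to $\mathfrak M_g^0$.

Fix $x\in F$, and put $r_j=\theta^jr_0$ and

$$
\Lambda_j=\mathcal N(x,r_j)+\delta^{-1}\big(\varepsilon\Theta_{\omega^+}(x,r_j)+Q(x,r_j)\big).
$$

By (5.7), $\Lambda_{j+1}\le\frac34\Lambda_j+\delta^{-1}Q(x,r_{j+1})$. Iterating, we find a constant $C$ independent of $x\in F$ such that

$$
\Theta_{\omega^+}(x,r)\le C\Big(1+\sup_{r\le t\le r_0}Q(x,t)\Big)\qquad(r\le r_0).\tag{5.8}
$$

For $y\in\Gamma$, let $u^*(y)$ be the supremum of $Q(x,t)$ over all $x\in F$ and $t\le r_0$ with $y\in B_t(x)$. Set $u^*(y)=0$ if there is no such ball. The weak type estimate for the maximal function gives

$$
\mathcal H\{u^*>t\}\le C\,\mathcal H(F'\cap\{|u|>t\}),
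$$

so $g(u^*)\in L^1(\Gamma)$.

If $\nu(B_t(y))>0$, then $B_t(y)\subset B_{2t}(x)$ for some $x\in F$. Therefore (5.8) gives $M[\nu]\le C(1+u^*)$ on $\Gamma$. By Lemma 2.2(4), $\nu\in\mathfrak M_g^0$. ∎

### 5.2 Sufficient conditions for existence

We now assume both parts of Assumption 2.1. In the next lemma, a constant density $a$ on a cube is replaced by spikes $e_n$ of the same total mass. The spikes create a nonlinear term $h_n$, which lies below $e_n$ and carries a fixed fraction of its mass. Adding $h_n$ to the datum compensates for its absorption.

**Lemma 5.3.** *There is $c_0=c_0(N,p,D)\in(0,1)$ with the following property. Let $P\subset\Gamma\cap\Omega$ be a closed cube, let $a>0$, and let $\lambda\in\mathfrak M_g$ have a bounded density in a neighbourhood of $P$. Then there are bounded functions $0\le h_n\le e_n$, supported in $P$, such that*

$$
\|e_n\|=a\mathcal H(P),\qquad\|h_n\|\ge c_0a\mathcal H(P),\qquad\mathcal H\{e_n\ne0\}\to0,\tag{5.9}
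$$

*and such that $u_n=A[\lambda-a\chi_P+e_n+h_n]$ satisfies*

$$
g(u_n)-h_n\to g(A[\lambda])\quad\text{in }L^1.\tag{5.10}
$$

*Proof.* Choose an open set $O$ with $P\subset O\Subset\Omega$ such that $\lambda$ has a bounded density near $\overline O$. Then $W[|\lambda|+a\chi_P]$ is bounded in $O$.

*Step 1: the spikes.* Let $K,L\ge1$ be constants to be fixed in Step 2. Let $\ell$ be the side of $P$. Divide $P$ into $n^d$ equal cubes with centres $x_i$, and put $m=a(\ell/n)^d$. Define $R$ by

$$
m^{1/(p-1)}R^{-\gamma}=L.
$$

Since $d>N-p$, we have $nR\to0$. For $H\ge L$ set

$$
\Phi(x)=\min\{H,\ m^{1/(p-1)}|x|^{-\gamma}\},\qquad b=g(K\Phi)\chi_{B_R}.
$$

In polar coordinates,

$$
\int b\,d\mathcal H=c\,m^{\frac d{N-p}}\int_L^\infty g(K\min\{t,H\})\,t^{-q_c-1}dt .
$$

This expression is continuous in $H$. At $H=L$ it is $o(m)$ as $n\to\infty$. By Assumption 2.1(2), it tends to infinity with $H$. For large $n$ we can therefore choose $H$ so that $\int b\,d\mathcal H=m$.

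Put $e_n=\sum_ib(\cdot-x_i)$ and $G_n=\bigcup_iB_R(x_i)$. We take $n$ so large that $R\le\ell/(4n)$ and $G_n\subset O$. Then $\|e_n\|=a\mathcal H(P)$ and $\mathcal H(G_n)+|G_n|\to0$. Also $e_n\rightharpoonup a\chi_P$ as measures.

*Step 2: upper bounds and the choice of $h_n$.* The function $b$ is radially nonincreasing. It is constant on the ball $\{\Phi=H\}$, whose radius we call $r_H$. Consequently

$$
\int_{B_t(x)}b\,d\mathcal H\le Cm\Big(\frac t{\max\{r_H,|x|\}}\Big)^d\qquad(x\in\mathbb R^N,\ t>0).
$$

Lemma 2.2(1) gives $W[b\mathcal H]\le C(N,p)\Phi$.

Given $x$, let $x_i$ be a nearest centre. The other spikes do not meet $B_t(x)$ when $t<\ell/(4n)$. For larger $t$, their mass in $B_t(x)$ is at most $Cat^d$. By Lemma 2.2(1), their potential at $x$ is at most $C(N,p,a,\ell)$.

Proposition 4.1(2) now shows that, for every $h$ with $0\le h\le e_n$,

$$
-C_2\le A[\lambda-a\chi_P+e_n+h](x)\le C_1\Phi(x-x_i)+C_2\quad\text{in }O,\tag{5.11}
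$$

both a.e. and $\mathcal H$-a.e. Here $C_1=C_1(N,p)$, and $C_2$ is independent of $n,h,K,L$. Let $C_3$ bound the density of $|\lambda|+a\chi_P$ in $O$. We fix

$$
K=C_1+1,\qquad L\ge \max\{1,C_2\},\qquad g(L)\ge2C_3.
$$

The map

$$
h\mapsto\min\big\{e_n,\ g(A[\lambda-a\chi_P+e_n+h])^+\big\}
$$

sends the closed convex set $\{0\le h\le e_n\}\subset L^1$ into itself. It is continuous by (4.2). Its range is relatively compact by Proposition 4.1(1) and dominated convergence. Schauder's theorem gives a fixed point $h_n$.

On $B_R$ we have $\Phi\ge L\ge C_2$. Hence (5.11) gives $g(u_n)\le e_n$ on $G_n$, and so

$$
h_n=g(u_n)^+\chi_{G_n}.\tag{5.12}
$$

*Step 3: the lower bound for $h_n$.* By (5.11), $u_n$ is bounded in $O$, so it is a weak solution there. By (5.12), the density of $-\Delta_pu_n$ in $B_R(x_i)$ is at least $e_n-C_3\ge e_n/2$. Thus $u_n+C_2$ has a nonnegative $p$-superharmonic representative in this ball.

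Translate so that $x_i=0$. Consider the points $x\in\Gamma$ with

$$
\int_{B_{|x|}}b\,d\mathcal H\ge\frac m2,\qquad\Phi(x)\ge L',\tag{5.13}
$$

where $L'\ge13^\gamma L$. They satisfy $13|x|\le R$. The lower estimate in (R4), with $r=4|x|$, gives

$$
u_n(x)+C_2\ge c_1m^{1/(p-1)}|x|^{-\gamma}\ge c_1\Phi(x)
$$

for $\mathcal H$-a.e. such $x$, with $c_1=c_1(N,p)$.

Fix $L'$, independently of $n$, so that also $c_1L'\ge2(C_2+1)$. Then $u_n\ge c_1\Phi/2\ge1$ on the set (5.13). By the doubling condition, $h_n=g(u_n)\ge3c_0\,b$ there, with $c_0=c_0(N,p,D)$.

The first condition in (5.13) defines a set of $b$-mass $m/2$. The second removes a $b$-mass of at most $Cg(KL')R^d=o(m)$. Summing over $i$ proves (5.9) for large $n$.

*Step 4: convergence.* Let $u=A[\lambda]$. After passing to a subsequence, $u_n\Rightarrow\tilde u$. By (5.11), the $u_n$ are uniformly bounded in $O\setminus G_n$. Hence $\tilde u$ is bounded in $O$ and belongs to $W^{1,p}_{loc}(O)$.

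By (5.11) and (5.12), the functions $g(u_n)-h_n$ are uniformly bounded on $O\cap\Gamma$. Therefore

$$
g(u_n)-h_n\to g(\tilde u)\quad\text{in }L^1(O\cap\Gamma).\tag{5.14}
$$

Since $e_n-a\chi_P\rightharpoonup0$, both $\tilde u$ and $u$ are bounded weak solutions of $-\Delta_pv+g(v)\mathcal H=\lambda$ in $O$.

Take $\zeta\in C_c^\infty(O)$ with $0\le\zeta\le1$ and $\zeta=1$ on $P$. Testing the two equations with $\zeta T_k(\tilde u-u)$ gives $J_k(\zeta;\tilde u,u)=0$. The data of $u_n$ and $u$ agree outside $P$, so Proposition 4.1(3) and lower semicontinuity give $J_k(1-\zeta;\tilde u,u)\le0$.

Adding, we get $J_k(1;\tilde u,u)\le0$ for every $k$. Thus $\nabla\tilde u=\nabla u$ a.e. and $\tilde u=u$ $\mathcal H$-a.e. By (4.1),

$$
\int(1-\zeta)|g(u_n)-g(u)|\,d\mathcal H\le\int|\mathbf a(\nabla u_n)-\mathbf a(\nabla u)||\nabla\zeta|\,dx\to0.
$$

Together with (5.14), this proves (5.10). ∎

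Fix $\mu\in\mathfrak M_g$. For $f,f'\in L^1$ put

$$
u_f=A[\mu+f],\qquad\mathcal E(f)=f-2g(u_f),\qquad\varrho(f,f')=\int\min\{1,|g(u_f)-g(u_{f'})|\}\,d\mathcal H.
$$

If $\mathcal E(f)=0$, then $-\Delta_pu_f=\mu+g(u_f)\mathcal H$, so $u_f$ solves $(P_-)$. By (4.2),

$$
\|\mathcal E(f)-\mathcal E(f')\|\le3\|f-f'\|,\qquad\varrho(f,f')\le\|f-f'\|.\tag{5.15}
$$

We next remove the hypothesis of a bounded density from Lemma 5.3.

**Corollary 5.4.** *Let $f\in L^1$. The following holds at $\mathcal H$-a.e. $x_0\in\Gamma\cap\Omega$. Given $a\ne0$ and $\varepsilon>0$, for every sufficiently small cube $P$ centred at $x_0$ there are functions $e_n,h_n$ supported in $P$, with the sign of $a$ and with $|h_n|\le|e_n|$, which satisfy (5.9) with $|a|$ in place of $a$. Moreover, $f_n=f-a\chi_P+e_n+h_n$ satisfies*

$$
\limsup_{n\to\infty}\|g(u_{f_n})-h_n-g(u_f)\|\le\varepsilon\mathcal H(P).
$$

*Proof.* Let $\lambda=\mu+f$. By Lebesgue's differentiation theorem, at $\mathcal H$-a.e. $x_0$ there is $c\in\mathbb R$ with $|\lambda-c\mathcal H|(2P)=o(\mathcal H(P))$. Let $\tilde\lambda\in\mathfrak M_g$ be equal to $c\mathcal H$ on $2P$ and to $\lambda$ elsewhere. Apply Lemma 5.3 to $\tilde\lambda$, using the oddness of $A$ if $a<0$. By (4.2), returning from $\tilde\lambda$ to $\lambda$ costs at most $2\|\lambda-\tilde\lambda\|=o(\mathcal H(P))$. ∎

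**Proposition 5.5.** *For every $f_0\in L^1$ and $\sigma>0$ there is $f\in L^1$ such that*

$$
\mathcal E(f)=0,\qquad\|f-f_0\|\le\frac6{c_0}\|\mathcal E(f_0)\|,\qquad\varrho(f,f_0)\le\sigma.
$$

*Proof.* Choose $K>\|\mathcal E(f_0)\|/\sigma$. By (5.15),

$$
\operatorname{dist}(f,f')=\frac{c_0}6\|f-f'\|+K\varrho(f,f')
$$

is a complete metric on $L^1$, and $\|\mathcal E(\cdot)\|$ is continuous. Ekeland's principle [11] gives $f$ with $\operatorname{dist}(f,f_0)\le\|\mathcal E(f_0)\|$ and

$$
\|\mathcal E(f)\|\le\|\mathcal E(f')\|+\operatorname{dist}(f',f)\quad\text{for all }f'\in L^1.\tag{5.16}
$$

It remains to show that $\mathcal E(f)=0$.

Otherwise there is a Lebesgue point $x_0$ of $\mathcal E(f)$ at which Corollary 5.4 applies and $a=\mathcal E(f)(x_0)\ne0$. Given $\varepsilon>0$, take $P$ so small that also $\int_P|\mathcal E(f)-a|\,d\mathcal H\le\varepsilon\mathcal H(P)$. We have

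$$
\mathcal E(f_n)=\big(\mathcal E(f)-a\chi_P\big)+(e_n-h_n)-2\big(g(u_{f_n})-h_n-g(u_f)\big).
$$

The first term has norm at most $\|\mathcal E(f)\|-(|a|-2\varepsilon)\mathcal H(P)$. The second has norm at most $(1-c_0)|a|\mathcal H(P)$. Hence

$$
\limsup_n\|\mathcal E(f_n)\|\le\|\mathcal E(f)\|-(c_0|a|-4\varepsilon)\mathcal H(P).
$$

On the other hand, $\|f_n-f\|\le3|a|\mathcal H(P)$ and $\mathcal H\{h_n\ne0\}\to0$. Therefore

$$
\limsup_n\operatorname{dist}(f_n,f)\le\big(\tfrac12c_0|a|+K\varepsilon\big)\mathcal H(P).
$$

For small $\varepsilon$, these two inequalities contradict (5.16). ∎

We can now prove the main result.

**Theorem 5.6.** *Let $1<p<N$, let $g$ satisfy Assumption 2.1, and let $\mu\in\mathfrak M$. For each of the problems (1.1) and (1.2), the following are equivalent.*

1. *The problem with source has a renormalized solution.*
2. *The problem with absorption has a renormalized solution.*
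3. *$\mu\in\mathfrak M_g$.*

*When they hold, the problem with source has a solution with $\|g(u)\|\le C(N,p,D)\|\mu\|$.*

*If $g(u)=|u|^{q-1}u$ with $q\ge q_c$, these conditions hold if and only if $|\mu|$ vanishes on the sets of zero $\operatorname{cap}_{p-1,\frac q{q-p+1},N-1}$ capacity in the case of (1.1), and of zero $\operatorname{cap}_{p,\frac q{q-p+1},N}$ capacity in the case of (1.2).*

*Proof.* If $u$ solves $(P_\pm)$, Theorem 5.2 gives $\mu\mp g(u)\mathcal H\in\mathfrak M_g$. Since $L^1\subset\mathfrak M_g$, we get (3). Proposition 4.1 shows that (3) implies (2).

Assume (3), and apply Proposition 5.5 with $f_0=0$. By (4.2), $\|\mathcal E(0)\|\le2\|\mu\|$. We obtain a solution $u_f$ of $(P_-)$ with

$$
\|g(u_f)\|=\tfrac12\|f\|\le\frac6{c_0}\|\mu\|.
$$

When $\Omega=\mathbb R^N$ these solutions are even in $x_N$, so they give solutions in the half-space, as explained in Section 3. The last assertion is Proposition 2.4. ∎

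### 5.3 The set of solutions

**Theorem 5.7.** *Let $g$ satisfy Assumption 2.1, let $\mu\in\mathfrak M_g$, and let $\psi:\Gamma\cap\Omega\to\mathbb R$ be measurable. There are renormalized solutions $u_j$ of the problem with source, all with datum $\mu$, such that $u_j\to\psi$ $\mathcal H$-a.e. Each $u_j$ can be chosen essentially unbounded above and below on every nonempty relatively open subset of $\Gamma\cap\Omega$.*

*Proof.* Let $\mathcal Z=\{f\in L^1:\mathcal E(f)=0\}$, a nonempty closed subset of $L^1$. Since $g$ is a homeomorphism of $\mathbb R$, the convergence $\varrho(f_j,f)\to0$ implies that $u_{f_j}\to u_f$ locally in $\mathcal H$-measure.

We first show that $\{u_f:f\in\mathcal Z\}$ is dense for local convergence in measure. Let $\varphi\in C_c^\infty(\Omega)$, and let $S\subset\Gamma\cap\Omega$ be a bounded Borel set. By Proposition 4.1(1) and Schauder's theorem, for every $j$ there is $f_j\in L^1$ with

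$$
f_j=-j\chi_S\,T_1(u_{f_j}-\varphi).
$$

Proposition 4.1(4) and the bound (4.3) give

$$
j\int_S|T_1(u_{f_j}-\varphi)|^2d\mathcal H\le\|\mu\|+\int|\nabla\varphi|^pdx+g(\|\varphi\|_\infty)\mathcal H(\operatorname{supp}\varphi).
$$

Thus $u_{f_j}\to\varphi$ in measure on $S$. The functions $\varphi$ are dense among measurable functions. By Proposition 5.5, each $u_{f_j}$ is a limit in measure of functions $u_f$ with $f\in\mathcal Z$. This proves the density.

Next, for a ball $B$ of $\Gamma$ contained in $\Omega$ and for $k\in\mathbb N$, let

$$
\mathcal Z^\pm_{B,k}=\big\{f\in\mathcal Z:\mathcal H(B\cap\{\pm u_f>k\})>0\big\}.
$$

These sets are open in $\mathcal Z$. We show that they are dense.

Given $f\in\mathcal Z$, apply Corollary 5.4 with $a=1$, $\varepsilon=c_0/2$ and a small cube $P\subset B$. Then

$$
\liminf_n\int_{\{e_n\ne0\}}g(u_{f_n})\,d\mathcal H\ge\frac{c_0}2\mathcal H(P),\qquad\mathcal H\{e_n\ne0\}\to0.
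$$

For some $n$, therefore, $u_{f_n}>k+1$ on a subset of $B$ of positive measure. We also have $\|f_n-f\|\le3\mathcal H(P)$ and $\|\mathcal E(f_n)\|\le9\mathcal H(P)$. Proposition 5.5, applied to $f_n$ with small $\sigma$, gives $f'\in\mathcal Z^+_{B,k}$ with $\|f'-f\|\le C\mathcal H(P)$. Since $P$ is arbitrarily small, $\mathcal Z^+_{B,k}$ is dense. The choice $a=-1$ treats $\mathcal Z^-_{B,k}$.

By Baire's theorem, the intersection of these sets, over all $k$ and a countable base of balls, is dense in $\mathcal Z$. The corresponding solutions are still dense for local convergence in measure. A sequence of them converges to $\psi$ locally in measure, and a subsequence converges almost everywhere. ∎

### 5.4 The subcritical case

We finish by showing that the integral condition in Theorem 5.7 cannot be weakened for (1.2).

**Proposition 5.8.** *Let $g$ satisfy Assumption 2.1(1), and suppose that $\int_1^\infty g(t)t^{-q_c-1}dt<\infty$. Then every renormalized solution of (1.2) with $\mu=0$ is bounded.*

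*Proof.* Let $f=|g(u)|$, $f_k=f\chi_{\{|u|>k\}}$ and $m_k=\|f_k\|$. Renormalized solutions with $L^1$ data are unique and are limits of weak solutions with truncated data [10]. So (R4) gives $|u|\le CW[f]$.

The hypothesis implies that $g(k)=o(k^{q_c})$. By Lemma 2.2(1),

$$
W[f-f_k]\le Cg(k)^{1/q_c}=o(k).
$$

For large $k$ it follows that $|u|\le CW[f_k]$ on $\{|u|>k\}$. Lemma 2.2(2) and an integration by parts give

$$
m_k=g(k)\mathcal H\{|u|>k\}+\int_k^\infty\mathcal H\{|u|>t\}\,dg(t)\le Cm_k^{\frac N{N-p}}\int_k^\infty g(t)t^{-q_c-1}dt.
$$

Since $m_k\to0$ and $\frac N{N-p}>1$, we conclude that $m_k=0$ for large $k$. ∎

## Bibliography

1. D. R. Adams and L. I. Hedberg. *Function Spaces and Potential Theory.* Springer, 1996.
2. D. R. Adams and M. Pierre. Capacitary strong type estimates in semilinear problems. *Ann. Inst. Fourier* 41, 1991.
3. N. Aguirre. *$p$-harmonic functions in $\mathbb R^N_+$ with nonlinear Neumann boundary conditions and measure data.* PhD thesis, Pontificia Universidad Católica de Chile, 2018. arXiv:1901.00790.
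4. A. Bahri and P.-L. Lions. Morse index of some min-max critical points. I. *Comm. Pure Appl. Math.* 41, 1988.
5. P. Baras and M. Pierre. Singularités éliminables pour des équations semi-linéaires. *Ann. Inst. Fourier* 34, 1984.
6. P. Baras and M. Pierre. Critère d'existence de solutions positives pour des équations semi-linéaires non monotones. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 2, 1985.
7. M.-F. Bidaut-Véron. Removable singularities and existence for a quasilinear equation with absorption or source term and measure data. *Adv. Nonlinear Stud.* 3, 2003.
8. M.-F. Bidaut-Véron, Q.-H. Nguyen and L. Véron. Quasilinear Lane–Emden equations with absorption and measure data. *J. Math. Pures Appl.* 102, 2014.
9. M.-F. Bidaut-Véron, Q.-H. Nguyen and L. Véron. Quasilinear elliptic equations with a source reaction term involving the function and its gradient and measure data. arXiv:1804.09419.
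10. G. Dal Maso, F. Murat, L. Orsina and A. Prignet. Renormalized solutions of elliptic equations with general measure data. *Ann. Scuola Norm. Sup. Pisa* 28, 1999.
11. I. Ekeland. On the variational principle. *J. Math. Anal. Appl.* 47, 1974.
12. D. Feyel and A. de La Pradelle. Topologies fines et compactifications associées à certains espaces de Dirichlet. *Ann. Inst. Fourier* 27, 1977.
13. E. Giusti. *Direct Methods in the Calculus of Variations.* World Scientific, 2003.
14. J. Heinonen, T. Kilpeläinen and O. Martio. *Nonlinear Potential Theory of Degenerate Elliptic Equations.* Oxford University Press, 1993.
15. T. Kilpeläinen and J. Malý. The Wiener test and potential estimates for quasilinear elliptic equations. *Acta Math.* 172, 1994.
16. R. Mazzeo and F. Pacard. A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis. *J. Differential Geom.* 44, 1996.
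17. S. Modena and L. Székelyhidi Jr. Non-uniqueness for the transport equation with Sobolev vector fields. *Ann. PDE* 4, 2018.
18. B. Muckenhoupt and R. Wheeden. Weighted norm inequalities for fractional integrals. *Trans. Amer. Math. Soc.* 192, 1974.
19. J. Nash. $C^1$ isometric imbeddings. *Ann. of Math.* 60, 1954.
20. F. Pacard. Existence and convergence of positive weak solutions of $-\Delta u=u^{n/(n-2)}$ in bounded domains of $\mathbb R^n$, $n\ge3$. *Calc. Var. Partial Differential Equations* 1, 1993.
21. N. C. Phuc and I. E. Verbitsky. Quasilinear and Hessian equations of Lane–Emden type. *Ann. of Math.* 168, 2008.
22. N. S. Trudinger. On Harnack type inequalities and their application to quasilinear elliptic equations. *Comm. Pure Appl. Math.* 20, 1967.
23. *SOLA are unique.* Preprint, arXiv:2612.27173, 2026.
24. *Uniqueness of renormalized solutions to the $p$-Laplace equation with measure data.* Preprint, arXiv:2612.27972, 2026.
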